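\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KR}{\mathrm{KR}}
\newcommand{\Lip}{\mathrm{Lip}}
\begin{document}
\allowdisplaybreaks
\title[Universality of the Wasserstein error]{Universality of the Wasserstein error of empirical measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The expected 1-Wasserstein distance between a probability measure and its empirical measure is known, on every separable metric space, up to a $\mathrm{polylog}(n)$ factor. What would it take to know it up to a constant factor? We show that this problem contains the problem of computing the expected supremum of an arbitrary Gaussian process. Given independent Gaussian vectors $Z_1,\ldots,Z_r$ in a normed space, we construct $r$ measures such that, for their mixture $\mu$ with any weights $\alpha_i$ and for all large $n$, the quantity $\sqrt n\,\E[W_p(\mu_n,\mu)^p]$ is within a factor $1\pm\epsilon$ of $\E\|\sum_i\sqrt{\alpha_i}Z_i\|$. For $p>1$, the measures can be taken on $\R^3$. It follows that (1) mixing $r$ measures can reduce the error by the factor $\sqrt r$, the largest possible; (2) every upper bound for $p=1$ that is concave in the measure, as the partition, Fourier and ellipsoid bounds are, loses at least a power of $\log^*n$; and (3) the rate $n^{-1/2}$ can hold even though no Hilbert norm detects it.
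\end{abstract}
\maketitle

\section{Introduction}
If each of several data sets is hard to summarize, one does not expect the task to become easy once they are poured together. For optimal quantizers this expectation is correct. A set of points that represents a mixture of probability measures well must also represent a typical component well. It seems equally natural that a mixture cannot be much easier than its components to approximate by random sampling. The standard upper bounds for the sampling error have this property built in.

In this paper, we show that the expectation is false for random sampling. In fact, the sampling error can depend on the weights of a mixture in any way that the norm of a Gaussian vector can. We first fix some notation.

Let $(E,d)$ be a separable metric space and $p\geq1$. For probability measures $\mu,\nu$ on $E$ with finite $p$th moments, $W_p(\mu,\nu)^p$ is the least value of $\int d(x,y)^p\,d\gamma$ over the couplings $\gamma$ of $\mu$ and $\nu$. The empirical measure of $n$ independent samples $U_1,\ldots,U_n$ of $\mu$ is $\mu_n=\frac1n\sum_i\delta_{U_i}$. We write $e_{n,p}(\mu)$ for the $W_p$ distance from $\mu$ to the measures with at most $n$ atoms, and $b_{n,p}(\mu)$ for its distance to the measures $\frac1n\sum_i\delta_{x_i}$.

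The problem of expressing $\E[W_p(\mu_n,\mu)^p]$ in terms of non-random quantities goes back to \cite{Dudley}. General upper bounds can be found in \cite{BLG,DFM,DSS,FG,WB}. On the line, for $p=1$, the answer is known up to a constant factor \cite{BL1}. For the uniform measure on the square, it involves a delicate logarithm \cite{AKT,Tal94}, and exact planar asymptotics have been found recently \cite{AST,AGGT}. For a general measure, Boedihardjo \cite[Theorem 1.3]{B} proved that
\begin{equation}\label{known}
\frac{1}{22\sqrt{\ln(2n)}}\max_{2^k\leq n}\sqrt{\frac{2^k}{n}}\,b_{2^k,1}(\mu)\leq\E[W_1(\mu_n,\mu)]\leq5\sum_{2^k\leq n}\sqrt{\frac{2^k}{n}}\,b_{2^k,1}(\mu).
\end{equation}
This settles the case $p=1$ up to a $\mathrm{polylog}(n)$ factor. Is there a formula of a similar kind that is accurate up to a constant factor?

\subsection{Empirical measure vs Gaussian vector}
By duality, $W_1(\mu_n,\mu)$ is the supremum of an empirical process indexed by the 1-Lipschitz functions. This is a very special index set. For example, it is a lattice, and it contains a cone centered at every point. One may therefore hope that the supremum is much simpler than that of a general Gaussian process. Our first main result shows that it is not.

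Given probability measures $\mu^{(1)},\ldots,\mu^{(r)}$ and a probability vector $\alpha\in\R^r$, write $\mu^\alpha=\sum_i\alpha_i\mu^{(i)}$.

\begin{theorem}\label{main1}
Let $p\geq1$ and $0<\epsilon<1$. Let $Z_1,\ldots,Z_r$ be independent, nonzero, centered Gaussian vectors in a finite dimensional normed space. Then there exist a finite metric space $E$, probability measures $\mu^{(1)},\ldots,\mu^{(r)}$ on $E$ and $n_0\in\mathbb N$ such that
\[(1-\epsilon)\,\E\Big\|\sum_{i=1}^r\sqrt{\alpha_i}Z_i\Big\|\leq\sqrt n\,\E[W_p(\mu^\alpha_n,\mu^\alpha)^p]\leq(1+\epsilon)\,\E\Big\|\sum_{i=1}^r\sqrt{\alpha_i}Z_i\Big\|\]
for all $n\geq n_0$ and all probability vectors $\alpha$. If $p>1$, one can take $E$ to be a subset of $\R^3$ with the Euclidean metric and every $\mu^{(i)}$ to have support $E$.
\end{theorem}

\begin{remark}
For a single $\alpha$, the statement would be a matter of scaling. The point is that one family of measures works for all $\alpha$. Take $Z_i=g_ie_i$, where the $g_i$ are standard Gaussian, and take the norm whose dual ball is a given symmetric convex body $A\subset\R^r$. The theorem then gives
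\[\sqrt n\,\E[W_p(\mu^\alpha_n,\mu^\alpha)^p]\approx\E\sup_{a\in A}\sum_{i=1}^r\sqrt{\alpha_i}\,a_ig_i.\]
So any formula for the left hand side that is accurate up to a constant factor is also such a formula for the right hand side, for all $A$ and all variances $\alpha_i$. The latter is the problem solved by the majorizing measure theorem \cite{Tal87}. For the quadratic cost, this already happens in $\R^3$.
\end{remark}

\begin{remark}
It is known that the space of signed measures with the $W_1$ norm can contain any separable Banach space \cite{GK}; see \cite{Haller} for copies of $\ell_\infty^r$ over finite metric spaces. These results do not give Theorem \ref{main1}. They allow a single random coefficient to multiply an arbitrary signed measure, whereas sampling gives each point its own, asymptotically independent, coefficient.
\end{remark}

The following consequence of Theorem \ref{main1} is what we call the ``pooling effect."

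\begin{corollary}\label{pooling}
Let $p\geq1$, $r\in\mathbb N$ and $0<\epsilon<1$. There exist probability measures $\mu^{(1)},\ldots,\mu^{(r)}$ on a finite metric space such that their average $\mu$ satisfies
\[\E[W_p(\mu_n,\mu)^p]\leq\frac{1+\epsilon}{\sqrt r}\cdot\min_{1\leq i\leq r}\E[W_p(\mu^{(i)}_n,\mu^{(i)})^p]\]
for all large $n$, with both sides positive. If $p>1$, the measures can be taken on $\R^3$ and with a common support.
\end{corollary}

In other words, the total cost of transporting $rn$ points drawn from the $r$ populations together is essentially no more than that of transporting $n$ points drawn from just one of them.

\begin{remark}
For $p=1$, the factor $1/\sqrt r$ cannot be improved as $n\to\infty$, since the covariance of the Gaussian limit for $\mu$ dominates $1/r$ times the one for $\mu^{(i)}$. The lower bound in (\ref{known}) rests on a cotype 2 inequality with a logarithmic constant \cite[Lemma 4.4]{B}. By Corollary \ref{pooling}, the logarithm there cannot be replaced by a constant, even for independent samples, once their laws are allowed to differ.
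\end{remark}

\subsection{Empirical measure vs concave bounds}
In this subsection, $p=1$. On the line, $\E[W_1(\mu_n,\mu)]$ is comparable to the integral of $\min\{F(1-F),\sqrt{F(1-F)/n}\}$, where $F$ is the distribution function of $\mu$ \cite{BL1}. This is a concave function of $\mu$. The usual methods in other spaces also produce concave functions.

\begin{example}\label{concaveexamples}
Each of the following is concave in $\mu$, and so is any infimum of such expressions over the choices involved.
\begin{enumerate}[(i)]
\item Positive combinations of a constant and the terms $\min\{\mu(Q),\sqrt{\mu(Q)/n}\}$, where $Q$ runs over the cells of a sequence of partitions. This is the method of \cite{BLG,DSS,Dudley,FG,WB}.
\item The quantity $2\iint d(x,y)K(x,dy)\,d\mu(x)+(\E|\mu_nK-\mu K|^2)^{1/2}$, where $K$ is a smoothing kernel and $|\cdot|$ is a Hilbert norm that dominates $W_1$. This covers negative Sobolev norms with arbitrary weights, the Fourier method \cite{BL2}, and the enclosure of the Lipschitz ball in an ellipsoid \cite{Tal94}.
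\item Positive combinations of the quantization errors $e_{k,q}(\mu)$, as in \cite[Corollary 1.14]{B}.
\item The quantity $\sum_{\{x,y\}}d(x,y)(\mathrm{Var}_\mu(f_{xy})/n)^{1/2}$, where $f_{xy}(z)$ is the amount sent from $x$ to $y$ by a unit flow from $z$ to a base point, chosen in advance for each $z$.
\end{enumerate}
\end{example}

Our second main result says that no bound of this kind is sharp, however the partitions, norms or flows are chosen. Recall that $\log^*n$ is the number of times the logarithm must be applied to $n$ to reach a value at most $1$.

\begin{theorem}\label{main2}
There is an absolute constant $c>0$ such that, for every large $n$, there exist a metric space $E$ with at most $n$ points and a probability measure $\mu$ on $E$, not a point mass, with the following property. If $\Phi$ is a concave, or merely quasi-concave, function on the probability measures on $E$, and $\Phi(\nu)\geq\E[W_1(\nu_n,\nu)]$ for all $\nu$, then
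\[\Phi(\mu)\geq c\,\sqrt{\frac{\log^*n}{\log(\log^*n)}}\cdot\E[W_1(\mu_n,\mu)].\]
\end{theorem}

The loss grows very slowly, but it has qualitative consequences. If a Hilbert norm $|\cdot|$ dominates $W_1$ and $\iint|\delta_x-\delta_y|^2\,d\mu\,d\mu<\infty$, then $\E[W_1(\mu_n,\mu)]=O(n^{-1/2})$. On the line, the converse holds. Indeed, this rate is equivalent to $\int\sqrt{F(1-F)}<\infty$ \cite{dBGM,BL1}, and one can then use the negative Sobolev norm with weight $\sqrt{F(1-F)}$. Our third main result shows that the converse fails in general.

\begin{theorem}\label{main3}
There is a probability measure $\mu$ on a compact metric space such that $\sqrt n\,W_1(\mu_n,\mu)$ has bounded expectation and converges in distribution, and yet
\[\iint|\delta_x-\delta_y|^2\,d\mu(x)\,d\mu(y)=\infty\]
for every inner product norm $|\cdot|$ that dominates the $W_1$ norm on the finitely supported signed measures of total mass zero.
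\end{theorem}

We do not claim that the rate in Theorem \ref{main2} is optimal, and we leave open whether Theorem \ref{main1} holds for $p=1$ in a fixed Euclidean space.

We now describe the construction informally. Suppose that the fluctuation of one atom has to travel along a wire. Replace a short piece of the wire by a thin slab, in which a second population sends its own fluctuations at a right angle. If the slab carries the $\ell_\infty$ norm, then a diagonal step costs no more than a straight one, so the two flows travel for the price of one. The slab must be attached by long leads, since otherwise the second population could discharge through them. Thus only a tiny fraction of the wire has been converted. But the leads are again wires, so we can repeat. Each repetition converts a fraction $\eta$ of what is left and perturbs the slopes of the dual potentials by a centered amount of order $\kappa$. We can arrange that $\kappa^2\ll\eta$, so almost everything is converted before the slopes have moved. The resulting space then plays the role of the second population for a new wire, and so on. Each new population costs one exponential in size, which explains the $\log^*n$.

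Repeated replacement of edges is the idea behind the diamond and Laakso graphs \cite{Laakso,NR}. Stopping a martingale of slopes comes from \cite{AKT}. The passage to $\R^3$ for $p>1$ uses finely subdivided curves, an idea of \cite{ANN}.

The paper is arranged as follows. Section 2 collects notation and three elementary lemmas. Section 3 contains the construction. Theorem \ref{main1} is proved in Section 4. Corollary \ref{pooling}, Theorem \ref{main2} and Theorem \ref{main3} are proved in Section 5.

\section{Notation and some basic results}
The letter $C$ denotes absolute constants, and $g$ with any subscript denotes independent standard Gaussian variables. For a signed measure $\nu$ of total mass zero on a pseudometric space, let
\[\|\nu\|_{\KR}:=\sup_{\Lip(f)\leq1}\int f\,d\nu.\]
By the Kantorovich--Rubinstein theorem, $W_1(\mu,\nu)=\|\mu-\nu\|_{\KR}$. Real Lipschitz functions extend with the same constant, so $\|\nu\|_{\KR}$ does not change when the space is enlarged. It also does not change when points at distance zero are identified. We make this identification, without further comment, whenever a metric space is needed.

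For a probability measure $\mu$ on a finite metric space, put
\[\mathbb G_\mu:=\sum_x\sqrt{\mu(\{x\})}\,g_x\,(\delta_x-\mu),\qquad\mathcal L(\mu):=\E\|\mathbb G_\mu\|_{\KR}.\]
The Gaussian vector $\mathbb G_\mu$ has the same covariance as $\delta_{U_1}-\mu$, and $\mathcal L$ is continuous. The first two lemmas are quantitative forms of facts from \cite{SM}.

\begin{lemma}\label{clt}
If $E$ has $N$ points and diameter $D$, then for every probability measure $\mu$ on $E$,
\[\big|\sqrt n\,\E[W_1(\mu_n,\mu)]-\mathcal L(\mu)\big|\leq CND\,n^{-1/6}.\]
\end{lemma}
\begin{proof}
Fix $o\in E$. For $v\in\R^E$, let $F(v)$ be the supremum of $\langle v,f\rangle$ over the 1-Lipschitz $f$ with $f(o)=0$. Then $F$ is $D\sqrt N$-Lipschitz for the Euclidean norm. Let $F_\tau$ be its convolution with the Gaussian density of covariance $\tau^2I$. We have $|F-F_\tau|\leq DN\tau$, and the third derivative of $F_\tau$ in any unit direction is at most $CD\sqrt N\tau^{-2}$. The Euclidean norms of $\delta_{U_1}-\mu$ and $\mathbb G_\mu$ have third moments at most $C$. Replacing the $n$ summands one at a time by Gaussian ones, as in Lindeberg's proof of the central limit theorem, gives the error $CD(N\tau+\sqrt N\tau^{-2}n^{-1/2})$. Take $\tau=n^{-1/6}$.
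\end{proof}

For a finite set $V\subset\R^3$, let $d_p$ be the shortest path metric on $V$ when a step from $v$ to $v'$ has length $|v-v'|^p$.

\begin{lemma}\label{chain}
Let $\mu,\nu$ be probability measures on $V$. Let $W_p$ refer to the Euclidean metric and $\|\cdot\|_{\KR}$ to $d_p$. Then $W_p(\mu,\nu)^p\geq\|\mu-\nu\|_{\KR}$. Equality holds if $\sum_v|\mu(\{v\})-\nu(\{v\})|\leq\min_v\mu(\{v\})$.
\end{lemma}
\begin{proof}
The inequality follows from $d_p(v,v')\leq|v-v'|^p$. For the converse, move $(\mu-\nu)_+$ to $(\nu-\mu)_+$ optimally along simple shortest paths. For $v\neq v'$, let $\gamma(v,v')$ be the total mass that makes the step from $v$ to $v'$. By assumption, the mass leaving $v$ is at most $\mu(\{v\})$. Let $\gamma(v,v)$ be the rest of $\mu(\{v\})$. Then $\gamma$ is a coupling of $\mu$ and $\nu$ of cost $\|\mu-\nu\|_{\KR}$.
\end{proof}

\begin{lemma}\label{embed}
Let $p>1$ and $\epsilon>0$. Every finite metric space $(E,d)$ can be identified with a subset of a finite set $V\subset\R^3$ in such a way that $d\leq d_p\leq(1+\epsilon)d$ on $E$.
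\end{lemma}
\begin{proof}
Place the points of $E$ on the curve $(s,s^2,s^3)$. The segments joining them meet only at common endpoints. Dilate the configuration by a large factor, and remove an open interval of length $d(x,y)^{1/p}$ from the middle of each segment $[x,y]$. What remains is one star around each $x\in E$. If the dilation is large enough, the distance between the stars of $x$ and $y$ is exactly $d(x,y)^{1/p}$.

Let $V$ be obtained by dividing every arm of every star into many equal steps. Since $p>1$, the sum of the $p$th powers of these steps can be made arbitrarily small, so $d_p\leq(1+\epsilon)d$. A step from the star of $x$ to the star of $y$ costs at least $d(x,y)$, so $d_p\geq d$ by the triangle inequality.
\end{proof}

\section{The main construction}
Throughout this section, fix $m\in\mathbb N$ and $0<\epsilon\leq\frac1{10}$. Also fix a norm $\|\cdot\|$ on $\R^m$ that is invariant under changes of sign of the coordinates and satisfies $\|e_i\|=1$ for all $i$. Neither this norm nor its dual $\|\cdot\|_*$ increases when a coordinate is made smaller in absolute value. Both lie between the $\ell_\infty$ and $\ell_1$ norms. Missing coordinates of a vector are taken to be zero.

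A {\it box} is a product $\prod_{i\in I}J_i\subset\R^I$ of compact intervals of positive length, where $\emptyset\neq I\subset\{1,\ldots,m\}$. A {\it $k$-complex} is a set $X$ obtained from finitely many disjoint boxes with $I\subset\{1,\ldots,k\}$ by identifying some of their points. A box of $X$ is {\it full} if $I=\{1,\ldots,k\}$.

For $\psi:X\to\R$, let $\Lip(\psi)$ be the largest of its Lipschitz constants on the boxes, with respect to $\|\cdot\|$. Give $X$ the pseudometric
\[d(x,y):=\sup\{\psi(x)-\psi(y):\,\Lip(\psi)\leq1\}.\]
Then $\Lip(\psi)$ is also the Lipschitz constant of $\psi$ for $d$. A Lipschitz function has a gradient $\nabla\psi\in\R^k$ almost everywhere in each box, and $\Lip(\psi)$ is the essential supremum of $\|\nabla\psi\|_*$ over all the boxes. Integrals are computed box by box.

\begin{definition}
A {\it $k$-device} consists of the following.
\begin{enumerate}[(i)]
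\item A $k$-complex $X$ with a root $o$. Every box has diameter at most $2$, and $d(o,x)\leq2$ for all $x\in X$.
\item A finite set of {\it sources} $h$. Each has a location $x_h\in X$, a weight $w_h>0$ and a color $c(h)\in\{1,\ldots,k\}$.
\item A convex combination $\lambda$ of the uniform distributions on the full boxes.
\item For each full box $B$, sources $h_1(B),\ldots,h_k(B)$ of colors $1,\ldots,k$, with $w_{h_i(B)}\leq\epsilon\,w_{h_{i+1}(B)}$ for $i<k$.
\end{enumerate}
Given real numbers $a=(a_h)$, put
\[G_a:=\sum_hw_ha_h(\delta_{x_h}-\delta_o),\qquad\theta_a(x):=(a_{h_1(B)},\ldots,a_{h_k(B)})\quad\text{for }x\in B.\]
\end{definition}

One should think of $\theta_a\lambda$ as a flow that carries $G_a$. Condition (A) below says that it nearly does so. Condition (B) says that this flow is nearly optimal. The latter also reserves room, through the function $\xi$, for the colors that have not yet been added. For $t\in[0,\infty)^k$ and $u\in\R^{m-k}$, write
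\[M(t,u):=\E\|(t_1g_1,\ldots,t_kg_k,u)\|.\]

\begin{definition}
A $k$-device is {\it $(\delta,K)$-accurate} if the following hold.
\begin{enumerate}[(A)]
\item Whenever the $a_h$ are independent and centered with $\E a_h^2\leq1$,
\[\E\sup_{\Lip(\psi)\leq1}\Big|\int\psi\,dG_a-\int\langle\theta_a,\nabla\psi\rangle\,d\lambda\Big|\leq\delta.\]
\item Let $t\in[0,1]^k$, $u\in\R^{m-k}$ and $a_h=t_{c(h)}g_h$. There are Lipschitz functions $\psi:X\to\R$ and $\xi:X\to\R^{m-k}$, depending in a Borel way on $t$, $u$ and $(g_h)$, with these properties. Both vanish at $o$. Each coordinate of $\xi$ is $K$-Lipschitz. We have $\|(\nabla\psi,\xi)\|_*\leq1$ almost everywhere in every box, and
\[\E\int\big(\langle\theta_a,\nabla\psi\rangle+\langle u,\xi\rangle\big)\,d\lambda\geq(1-\delta)M(t,u).\]
\end{enumerate}
Such a device has {\it size at most $R$} if $K$, $\sum_hw_h$, the number of boxes and the number of sources are all at most $R$.
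\end{definition}

Observe that in (B) we have $|\psi|\leq2$ and $|\xi_i|\leq1$ everywhere. When $k=m$, we omit $u$ and $\xi$.

\begin{lemma}\label{value}
Consider a $(\delta,K)$-accurate $m$-device. For $a$ as in (A),
\begin{equation}\label{valueeq1}
\E\|G_a\|_{\KR}\le\delta+\max_B\E\|(a_{h_1(B)},\ldots,a_{h_m(B)})\|.
\end{equation}
For $t\in[0,\infty)^m$ and $a_h=t_{c(h)}g_h$,
\begin{equation}\label{valueeq2}
\big|\,\E\|G_a\|_{\KR}-M(t)\big|\leq3\delta M(t).
\end{equation}
\end{lemma}
\begin{proof}
If $\Lip(\psi)\leq1$, then $\langle\theta_a,\nabla\psi\rangle\leq\|\theta_a\|$, so (A) gives (\ref{valueeq1}). For (\ref{valueeq2}), we may assume that $\max_it_i=1$. Then $M(t)\geq\E|g|\geq\frac12$. The upper bound follows from (\ref{valueeq1}). Testing $G_a$ against the function $\psi$ from (B) and using (A), we get $\E\|G_a\|_{\KR}\geq(1-\delta)M(t)-\delta$.
\end{proof}

For $P\in\mathbb N$, the {\it bouquet} $X^P$ of a device $X$ consists of $P$ copies of $X$ with their roots identified. All the weights are divided by $P$, and its measure is the average of the copies of $\lambda$.

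\begin{lemma}\label{bouquet}
If $X$ is $(\delta,K)$-accurate, then so is $X^P$. Passing to $X^P$ preserves $\sum_hw_h$ and divides $\sum_hw_h^2$ by $P$.
\end{lemma}
\begin{proof}
Average (A) and (B) over the copies. The functions in (B) vanish at the roots, so they fit together.
\end{proof}

We use the cutoff $\chi(s):=\min\{1,(\frac12-|s|)/\epsilon\}$ on $[-\frac12,\frac12]$. It vanishes at the endpoints, is $\epsilon^{-1}$-Lipschitz, and has integral $1-\epsilon$.

\begin{lemma}\label{base}
There is an $(\epsilon,\epsilon^{-1})$-accurate 1-device of size at most $\epsilon^{-1}$.
\end{lemma}
\begin{proof}
Take $X=[0,1]$ with root $0$, Lebesgue measure, and one source of weight $1$ at the point $1$. Then (A) holds with no error. For (B), choose a Borel norming functional $(\zeta,\zeta')\in\R\times\R^{m-1}$ of $(t_1g_1,u)$. Put $\psi(s)=\zeta s$ and $\xi(s)=\chi(s-\frac12)\zeta'$. The cutoff causes a loss of at most $\epsilon|\langle u,\zeta'\rangle|\leq\epsilon M(t,u)$.
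\end{proof}

The next lemma adds one color. It is the heart of the paper.

\begin{lemma}\label{step}
Let $1\leq k<m$ and $R\geq m/\epsilon$. If there is a $(\delta,K)$-accurate $k$-device $X$ of size at most $R$, then there is a $(\delta+7\epsilon,K')$-accurate $(k+1)$-device $X'$, for some $K'$, of size at most $\exp(R^C)$.
\end{lemma}
\begin{proof}
{\bf Step 1: Parameters.} Put
\[\ell=\frac\epsilon R,\qquad\kappa=\frac{\epsilon^5\ell}{144},\qquad\eta=\kappa\ell.\]
Let $T$ be the least integer with $(1-\eta)^T\leq\epsilon$. Then $(1-\eta)^T\geq\epsilon/2$. For $0\le j\le T$, put
\[L_j=\frac{1}{1-(1-\eta)^T}\Big(\frac{1-\eta}2\Big)^j,\qquad\text{and let}\qquad P=\Big\lceil\Big(\frac R{\epsilon\kappa L_T}\Big)^2\Big\rceil.\]
Note that $L_j=2L_{j+1}+\eta L_j$ and $L_0\leq\frac{10}9$.

Next we discretize $\lambda$. Divide each side of each full box of $X$ into $b=\lceil4k/(\epsilon\ell)\rceil$ equal parts. This gives at most $Rb^k$ cells of diameter at most $\epsilon\ell/2$. Let $q=\lceil4Rb^k/(\epsilon\ell)\rceil$. Move the mass of each cell to its center, round it down to a multiple of $1/q$, and move the remainders to the root. We obtain a list of $q$ points, with repetitions, whose uniform distribution is within $\epsilon\ell$ of $\lambda$ in $W_1$.

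From now on, $\lambda$ and $w_h$ refer to the bouquet $Y=X^P$. Repeating the list in each copy gives $Q=Pq$ {\it marked points} $z_1,\ldots,z_Q\in Y$ such that
\begin{equation}\label{marked}
W_1\Big(\frac1Q\sum_{i=1}^Q\delta_{z_i},\lambda\Big)\leq\epsilon\ell.
\end{equation}

{\bf Step 2: The new device.} A {\it wire} of generation $j$ is an interval of length $L_j$ in the coordinate $k+1$, oriented from its tail to its head. Start with one wire of generation $0$. Its tail is the new root $o'$. At its head, put a source $h^*$ of color $k+1$ and weight $1$.

For $j=0,\ldots,T-1$, replace every wire $W$ of generation $j$ as follows. Keep its two endpoints and remove its interior. Add the {\it slab}
\[S=S(W)=(\kappa L_jY)\times[-\eta L_j/2,\ \eta L_j/2],\]
whose boxes are the boxes of $Y$, dilated by $\kappa L_j$ and multiplied by an interval in the coordinate $k+1$. We denote the points of $S$ by $(x,s)$, with $x\in Y$. For each $1\leq i\leq Q$, add two wires of generation $j+1$. One runs from the tail of $W$ to $(z_i,-\eta L_j/2)$. The other runs from $(z_i,\eta L_j/2)$ to the head of $W$. These $2Q$ wires are the {\it children} of $W$.

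The complex $X'$ consists of all the slabs and the wires of generation $T$. Each point of these wires, and each point $(z_i,s)$ of a slab, lies on a path of length $L_0$ from $o'$ to $x_{h^*}$. Any point $(x,s)$ of a slab is within $4\kappa L_0$ of $(z_1,s)$. So $d(o',\cdot)\leq2$. The boxes also have diameter at most $2$.

Give a slab $S$ of generation $j$ the mass $\rho_S=Q^{-j}\eta L_j$. There are $(2Q)^j$ such slabs, so
\[\sum_S\rho_S=\sum_{j<T}2^j\eta L_j=1.\]
Let $\lambda_S$ be the product of $\lambda$ and the uniform distribution in $s$, and let $\lambda'=\sum_S\rho_S\lambda_S$. For each source $h$ of $Y$, put a new source of the same color at $(x_h,0)\in S$, with weight
\begin{equation}\label{weights}
w'_h=Q^{-j}\ell\,w_h=\frac{\rho_S}{\kappa L_j}\,w_h.
\end{equation}
Different slabs have different sources. A full box of $X'$ comes from a full box $B$ of $Y$. Assign to it the copies of $h_1(B),\ldots,h_k(B)$ in its slab, followed by $h^*$. Since $w'_h\leq\ell R=\epsilon$, and all the weights in a slab are multiplied by the same factor, requirement (iv) holds. Thus $X'$ is a $(k+1)$-device.

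{\bf Step 3: Condition (A).} Let $\Lip(\Psi)\leq1$ on $X'$. We treat the new color first. Write $\Delta_W\Psi$ for the value at the head of $W$ minus the value at its tail. If $W$ has generation $j<T$, then
\[\Delta_W\Psi=\frac1Q\sum_{i=1}^Q\big[\Psi(z_i,\eta L_j/2)-\Psi(z_i,-\eta L_j/2)\big]+\frac1Q\sum_{W'\text{ a child of }W}\Delta_{W'}\Psi.\]
The bracket is a $2\kappa L_j$-Lipschitz function of $z_i\in Y$. By (\ref{marked}), the first term on the right is therefore within $2\kappa L_j\epsilon\ell=2\epsilon\eta L_j$ of $\eta L_j\int\partial_{k+1}\Psi\,d\lambda_{S(W)}$. Iterate the identity, starting from generation $0$. The wires of generation $T$ contribute at most $2^TL_T\leq2\epsilon$ in absolute value. Hence
\begin{equation}\label{newcolor}
\Big|\Psi(x_{h^*})-\Psi(o')-\int\partial_{k+1}\Psi\,d\lambda'\Big|\leq4\epsilon.
\end{equation}

Now fix a slab $S$ of generation $j$. Let $a^S$ be the family of coefficients of its sources, and regard $G_{a^S}$ and $\theta_{a^S}$ as objects on $Y$. The functions $\psi_s(x)=\Psi(x,s)/(\kappa L_j)$ are 1-Lipschitz on $Y$, and $\nabla\psi_s$ consists of the first $k$ coordinates of $\nabla\Psi$. By (\ref{weights}),
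\[\sum_{h\in S}w'_ha_h\big(\Psi(x_h,0)-\Psi(o')\big)=\rho_S\int\psi_0\,dG_{a^S}+\big(\Psi(o,0)-\Psi(o')\big)\sum_{h\in S}w'_ha_h.\]
Each of the following three bounds is for the expected supremum over $\Psi$ of the absolute value of an error.
\begin{enumerate}[(a)]
\item The last term is at most $2|\sum_{h\in S}w'_ha_h|$. By independence, Lemma \ref{bouquet} and the choice of $P$, this has expectation at most $2\rho_SR/(\kappa L_j\sqrt P)\leq2\epsilon\rho_S$.
\item We have $|\psi_s-\psi_0|\leq\ell/2$. So replacing $\psi_0$ by the average of $\psi_s$ over $s$ costs at most $\rho_S\ell\sum_hw_h\E|a_h|\leq\epsilon\rho_S$.
\item By (A) for $Y$ and Fubini's theorem, replacing $\rho_S$ times the average of $\int\psi_s\,dG_{a^S}$ by $\rho_S\int\langle\theta_{a^S},\nabla\Psi\rangle\,d\lambda_S$ costs at most $\delta\rho_S$.
\end{enumerate}
Sum over $S$, and add (\ref{newcolor}) multiplied by $|a_{h^*}|$. This gives (A) for $X'$ with error $\delta+7\epsilon$.

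{\bf Step 4: The functions in (B).} Fix $t'=(t,t_{k+1})\in[0,1]^{k+1}$ and $u'\in\R^{m-k-1}$. Condition on $a^*=t_{k+1}g_{h^*}$ until the end of Step 6, and put $u=(a^*,u')$ and $M=M(t,u)$.

For each slab $S$, apply (B) for $Y$ to $t$, $u$ and the Gaussian variables of the sources in $S$. Write the resulting functions as $\psi_S$ and $(\zeta_S,\xi_S)$, where $\zeta_S$ is the coordinate $k+1$. These are independent and identically distributed over the slabs. Let
\[\bar\zeta=\E\,\frac1Q\sum_{i=1}^Q\zeta_S(z_i)\in[-1,1].\]

We define $\Psi:X'\to\R$ and $\Xi:X'\to\R^{m-k-1}$ one generation at a time. Set $\Psi(o')=0$ and $\Psi(x_{h^*})=\bar\zeta L_0$. Suppose that $\Psi$ has been defined at the endpoints of a wire $W$ of generation $j$. Let $v_W$ be the average of these two values, and let $\sigma(W)=\Delta_W\Psi/L_j$. Call $W$ {\it live} if $|\sigma-\bar\zeta|\leq\epsilon$ for $W$ and for all its ancestors. If $j<T$, define on $S=S(W)$
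\begin{align*}
\Psi(x,s)&=v_W+\kappa L_j\psi_S(x)+s\,\zeta_S(x),&\Xi(x,s)&=\chi\Big(\frac s{\eta L_j}\Big)\xi_S(x)&&\text{if $W$ is live},\\
\Psi(x,s)&=v_W+s\,\sigma(W),&\Xi(x,s)&=0&&\text{otherwise}.
\end{align*}
On the wires of generation $T$, let $\Psi$ be affine and let $\Xi=0$. Since $\Xi$ vanishes on the top and bottom of every slab, it is well defined on $X'$.

If $W$ is not live, its children have slope $\sigma(W)$. If $W$ is live, its two children attached at $z_i$ have slopes $\sigma'$ given by
\begin{equation}\label{slope}
(1-\eta)(\sigma'-\bar\zeta)=\sigma(W)-\bar\zeta+D,\qquad D=-\eta\big(\zeta_S(z_i)-\bar\zeta\big)\pm2\kappa\psi_S(z_i),
\end{equation}
with the plus sign on the side of the tail. Note that $|D|\leq6\kappa$. The wire of generation $0$ is live. It follows that every wire satisfies $|\sigma-\bar\zeta|\leq(\epsilon+6\kappa)/(1-\eta)\leq2\epsilon$.

On the slab of a live wire,
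\begin{equation}\label{gradient}
(\nabla\Psi,\Xi)=\Big(\nabla\psi_S+\frac s{\kappa L_j}\nabla\zeta_S,\ \zeta_S,\ \chi\Big(\frac s{\eta L_j}\Big)\xi_S\Big).
\end{equation}
Its dual norm is at most $1+\ell K/2\leq1+\epsilon$. On all the other boxes, the only nonzero coordinate is a slope $\sigma$. Thus, almost everywhere in every box,
\begin{equation}\label{admissible}
\|(\nabla\Psi,\Xi)\|_*\leq1+2\epsilon.
\end{equation}
Each coordinate of $\Xi$ is Lipschitz with constant $K'=K/(\kappa L_T)+1/(\epsilon\eta L_T)$.

{\bf Step 5: Most wires are live.} Let $W_0,\ldots,W_T$ be a random chain of wires, where $W_{j+1}$ is a uniformly chosen child of $W_j$. Let $\mathcal F_j$ be generated by $W_0,\ldots,W_j$ and the Gaussian variables in the slabs of $W_0,\ldots,W_{j-1}$. Then $\sigma(W_j)$, and whether $W_j$ is live, are $\mathcal F_j$-measurable.

If $W_j$ is live, let $D_j$ be the quantity $D$ in (\ref{slope}) for the child $W_{j+1}$. Otherwise let $D_j=0$. The slab of $W_j$ has fresh Gaussian variables, and the marked point and the sign are uniform. By the definition of $\bar\zeta$, it follows that $\E(D_j\,|\,\mathcal F_j)=0$. So $N_j=\sum_{i<j}(1-\eta)^iD_i$ is a martingale, and
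\[\E N_T^2\leq\frac{36\kappa^2}\eta=\frac{36\kappa}\ell=\frac{\epsilon^5}4.\]
By (\ref{slope}), we have $N_j=(1-\eta)^j(\sigma(W_j)-\bar\zeta)$ as long as $W_0,\ldots,W_{j-1}$ are live. At the first $j$ for which $W_j$ is not live, we therefore have $|N_j|>\epsilon(1-\eta)^T\geq\epsilon^2/2$. By Kolmogorov's maximal inequality, there is such a $j$ with probability at most $\epsilon$.

For each $j$, the wire $W_j$ is uniform in its generation, and all the slabs of that generation have the same mass. Hence
\begin{equation}\label{dead}
\pi:=\E\sum_{W\text{ not live, of generation}<T}\rho_{S(W)}\leq\epsilon.
\end{equation}

{\bf Step 6: The inequality in (B).} For a slab $S=S(W)$, consider
\[I_S=\int\big\langle(\theta_{a^S},a^*,u'),(\nabla\Psi,\Xi)\big\rangle\,d\lambda_S.\]
If $W$ is not live, then $I_S=a^*\sigma(W)\geq-2M$. If $W$ is live, use (\ref{gradient}). The term that is linear in $s$ integrates to zero, so
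\[I_S=\int\big(\langle\theta_{a^S},\nabla\psi_S\rangle+a^*\zeta_S+(1-\epsilon)\langle u',\xi_S\rangle\big)\,d\lambda.\]
Here $|\langle u',\xi_S\rangle|\leq M$. Whether $W$ is live is independent of the Gaussian variables in $S$. So by (B) for $Y$, the conditional expectation of $I_S$ given that $W$ is live is at least $(1-\delta-\epsilon)M$. By (\ref{dead}),
\[\E\sum_S\rho_SI_S\geq(1-\pi)(1-\delta-\epsilon)M-2\pi M\geq(1-\delta-4\epsilon)M.\]
Divide $\Psi$ and $\Xi$ by $1+2\epsilon$. By (\ref{admissible}), they now satisfy the constraint in (B), and the lower bound becomes at least $(1-\delta-6\epsilon)M$. Finally, average over $a^*$. The average of $M$ is $M(t',u')$, so (B) holds for $X'$.

{\bf Step 7: The size.} Since $R\geq m/\epsilon$, the numbers $1/\ell$, $1/\kappa$, $1/\eta$, $b$ and $T$ are at most $R^C$. Hence $1/L_T$, $P$, $q$ and $K'$ are at most $\exp(R^C)$. There are at most $T(2Q)^T$ slabs, each with at most $PR$ boxes and $PR$ sources, and there are $(2Q)^T$ wires of generation $T$. The total weight is at most $1+T2^TR$. All these numbers are at most $\exp(R^C)$.
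\end{proof}

\begin{lemma}\label{device}
There is a $(7m\epsilon,K)$-accurate $m$-device, for some $K$, of size at most $R$, where $R\geq m/\epsilon$ and $\log^*R\leq2m+\log^*(m/\epsilon)+C$.
\end{lemma}
\begin{proof}
Start from Lemma \ref{base} and apply Lemma \ref{step} $m-1$ times. Once $R$ exceeds an absolute constant, we have $\exp(R^C)\leq\exp(\exp R)$, so each application increases $\log^*R$ by at most $2$.
\end{proof}

\section{Proof of the first main result}
In this section, we prove Theorem \ref{main1}. Denote the given norm by $\|\cdot\|_0$, and put
\[\Gamma(\alpha):=\E\Big\|\sum_{i=1}^r\sqrt{\alpha_i}Z_i\Big\|_0.\]
By Jensen's inequality, $\Gamma(\alpha)\geq\Gamma_0:=r^{-1/2}\min_i\E\|Z_i\|_0>0$ for all $\alpha$.

\begin{proof}[Proof of Theorem \ref{main1} for $p=1$]
We may write $Z_i=\sum_{j\in I_i}g_jy_j$, where the vectors $y_j$ are nonzero and $I_1,\ldots,I_r$ is a partition of $\{1,\ldots,m\}$. With independent uniform signs $s_j$, define a norm on $\R^m$ by
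\[\|a\|:=\E\Big\|\sum_{j=1}^ms_ja_j\frac{y_j}{\|y_j\|_0}\Big\|_0.\]
It satisfies the assumptions of Section 3. Put $t_j(\alpha)=\sqrt{\alpha_i}\,\|y_j\|_0$ for $j\in I_i$. By the symmetry of the Gaussian variables, $M(t(\alpha))=\Gamma(\alpha)$.

Take the device of Lemma \ref{device}, with $\epsilon/(70m)$ in place of $\epsilon$. Its accuracy is $\delta=\epsilon/10$. Let $A=\sum_hw_h^2\|y_{c(h)}\|_0^2$ and $0<\beta\leq1/A$. Let $E$ consist of the root and the locations of the sources, with the metric $d/\sqrt\beta$. Define $\mu^{(i)}$ by placing the mass $\beta w_h^2\|y_{c(h)}\|_0^2$ at $x_h$ for every source with $c(h)\in I_i$, and the remaining mass at $o$.

The mixture $\mu=\mu^\alpha$ places the mass $\beta w_h^2\,t_{c(h)}(\alpha)^2$ at each $x_h$ and the rest at $o$. We have
\[\mathbb G_\mu=\sum_x\sqrt{\mu(\{x\})}\,g_x(\delta_x-\delta_o)-\Big(\sum_x\sqrt{\mu(\{x\})}\,g_x\Big)(\mu-\delta_o).\]
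The first sum has the law of $\sqrt\beta\,G_a$ with $a_h=t_{c(h)}(\alpha)g_h$. The factor $\sqrt\beta$ cancels the rescaling of the metric. So by (\ref{valueeq2}), the expected norm of this sum is within $3\delta\Gamma(\alpha)$ of $\Gamma(\alpha)$. The scalar in parentheses is standard Gaussian, and $\|\mu-\delta_o\|_{\KR}\leq2A\sqrt\beta$. The diameter of $E$ is at most $4/\sqrt\beta$. By Lemma \ref{clt},
\begin{equation}\label{finalbound}
\big|\sqrt n\,\E[W_1(\mu^\alpha_n,\mu^\alpha)]-\Gamma(\alpha)\big|\leq\frac{3\epsilon}{10}\Gamma(\alpha)+2A\sqrt\beta+\frac{C|E|}{\sqrt\beta}\,n^{-1/6}.
\end{equation}
Choose $\beta$ so that the second term is at most $\epsilon\Gamma_0/3$. Then choose $n_0$ so that the same is true of the third term for $n\geq n_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1} for $p>1$]
Apply the case $p=1$ with $\epsilon/5$, and let $n\to\infty$. We get measures $\nu^{(1)},\ldots,\nu^{(r)}$ on a finite metric space with $|\mathcal L(\nu^\alpha)-\Gamma(\alpha)|\leq\frac\epsilon5\Gamma(\alpha)$ for all $\alpha$. Use Lemma \ref{embed}, also with $\epsilon/5$, to place this space in a finite set $V\subset\R^3$. From now on, compute $\mathcal L$ in $(V,d_p)$. Then $|\mathcal L(\nu^\alpha)-\Gamma(\alpha)|\leq\frac\epsilon2\Gamma(\alpha)$.

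Let $\omega$ be the uniform distribution on $V$, and put $\mu^{(i)}=(1-\tau)\nu^{(i)}+\tau\omega$. Then $\mu^\alpha=(1-\tau)\nu^\alpha+\tau\omega$. Since $\mathcal L$ is uniformly continuous, we can fix $\tau>0$ so that $|\mathcal L(\mu^\alpha)-\Gamma(\alpha)|\leq\frac{3\epsilon}4\Gamma(\alpha)$ for all $\alpha$.

Every atom of $\mu^\alpha$ has mass at least $\tau/|V|$. By Chebyshev's inequality, the condition for equality in Lemma \ref{chain} holds for $\mu^\alpha$ and $\mu_n^\alpha$ except with probability at most $|V|^3/(\tau^2n)$. Therefore,
\[0\leq\E[W_p(\mu^\alpha_n,\mu^\alpha)^p]-\E\|\mu^\alpha_n-\mu^\alpha\|_{\KR}\leq\frac{\mathrm{diam}(V)^p|V|^3}{\tau^2n}.\]
Together with Lemma \ref{clt}, this shows that $\sqrt n\,\E[W_p(\mu^\alpha_n,\mu^\alpha)^p]\to\mathcal L(\mu^\alpha)$ uniformly in $\alpha$. The result follows with $E=V$.
\end{proof}

\section{Proofs of the remaining results}
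\begin{proof}[Proof of Corollary \ref{pooling}]
Consider $(\R^N)^r$, normed by the maximum of the Euclidean norms of the $r$ blocks. Let $Z_i$ be a standard Gaussian vector in the $i$th block, normalized so that $\E\|Z_i\|=1$. As $N\to\infty$, each $\|Z_i\|$ tends to $1$ in $L^1$, so $\E\|\sum_iZ_i\|\to1$. Fix a large $N$ and apply Theorem \ref{main1} with a small error. Compare $\alpha=(\frac1r,\ldots,\frac1r)$ with $\alpha=e_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $r\geq2$. Follow the proof of Theorem \ref{main1} for $p=1$, with $\epsilon=\frac12$ and $Z_i=g_ie_i\in\ell_\infty^r$. Here $m=r$. The device has size at most $R$, where $R\geq r$ and $\log^*R\leq3r+C$. We have $A\leq R^2$, $|E|\leq R+1$ and $\Gamma_0\geq1/(2\sqrt r)$. So in (\ref{finalbound}), we can take both $1/\beta$ and $n_0$ to be at most $R^C$, with $n_0\geq|E|$. Thus $\log^*n_0\leq3r+C$. Given a large $n$, we can therefore choose $r\geq\frac14\log^*n$ with $n_0\leq n$.

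Let $\mu$ be the average of $\mu^{(1)},\ldots,\mu^{(r)}$. By quasi-concavity,
\[\Phi(\mu)\geq\min_i\Phi(\mu^{(i)})\geq\min_i\E[W_1(\mu^{(i)}_n,\mu^{(i)})]\geq\frac{\E|g|}{2\sqrt n}.\]
On the other hand,
\[0<\E[W_1(\mu_n,\mu)]\leq\frac3{2\sqrt{rn}}\,\E\max_{1\leq i\leq r}|g_i|\leq C\sqrt{\frac{\log r}{rn}}.\]
Dividing these bounds completes the proof.
\end{proof}

Theorem \ref{main3} requires an estimate that holds for all sample sizes, including those at which the Gaussian approximation fails. This is the purpose of requirement (iv) in the definition of a device.

\begin{lemma}\label{alln}
Consider a $(\frac1{10},K)$-accurate $m$-device for the $\ell_\infty$ norm, with $\sum_hw_h^2\leq1$. Let $V_1,V_2,\ldots$ be independent random measures that take the value $\delta_{x_h}-\delta_o$ with probability $w_h^2$ for each source $h$, and the value $0$ otherwise. Then for all $n$,
\[\frac1{\sqrt n}\,\E\Big\|\sum_{i=1}^n(V_i-\E V_i)\Big\|_{\KR}\leq C\log(2m).\]
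\end{lemma}
\begin{proof}
Let $s_i$ be independent uniform signs, and let $N$ be an independent Poisson variable with mean $n$. The quantity $\E\|\sum_{i\leq k}s_iV_i\|_{\KR}$ is nondecreasing in $k$, and $\mathbb P(N\geq n)\geq\frac12$. By symmetrization, the left hand side is therefore at most
\[\frac4{\sqrt n}\,\E\Big\|\sum_{i\leq N}s_iV_i\Big\|_{\KR}=4\,\E\|G_a\|_{\KR},\qquad a_h=\frac{N_h-N_h'}{\sqrt{\nu_h}}.\]
Here $\nu_h=nw_h^2$, and the $N_h,N_h'$ are independent Poisson variables with means $\nu_h/2$. The $a_h$ are independent and centered with variance $1$, so (\ref{valueeq1}) applies.

Fix a full box and consider its $m$ sources. If $\nu_h\geq1$, then
\[\E e^{\pm a_h}=\exp\big(\nu_h(\cosh(\nu_h^{-1/2})-1)\big)\leq e.\]
So the expected maximum of these $|a_h|$ is at most $1+\log(2m)$. If $\nu_h<1$, then $\E|a_h|\leq\sqrt{\nu_h}$. By requirement (iv), the numbers $\sqrt{\nu_h}$ that are less than $1$ have sum at most $2$. The result follows.
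\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
For each $j\geq1$, use Lemma \ref{device} to obtain a $(\frac1{10},K_j)$-accurate $m_j$-device for the $\ell_\infty$ norm, with $m_j=8^j$. By Lemma \ref{bouquet}, we may assume that $\sum_hw_h^2\leq2^{-j}$. Let $E_j$ consist of its root and the locations of its sources, with the metric multiplied by $2^{-j}$. Identify all the roots to one point $o$, and measure distances between different $E_j$ through $o$. The resulting space $E$ is compact, since each $E_j$ is finite and their diameters tend to $0$. Let $\mu$ place the mass $w_h^2$ at the location of every source $h$ of every device, and the remaining mass at $o$.

Put
\[\nu_{n,j}=\sum_{x\in E_j}(\mu_n-\mu)(\{x\})\,(\delta_x-\delta_o),\]
so that $\mu_n-\mu=\sum_j\nu_{n,j}$. By Lemma \ref{alln}, we have $\sqrt n\,\E\|\nu_{n,j}\|_{\KR}\leq Cj2^{-j}$ for all $n$. Summing over $j$ shows that $\sqrt n\,\E[W_1(\mu_n,\mu)]$ is bounded. It also shows that $\sqrt n\,\|\sum_{j\leq J}\nu_{n,j}\|_{\KR}$ approximates $\sqrt n\,W_1(\mu_n,\mu)$ in $L^1$ as $J\to\infty$, uniformly in $n$. For each $J$, the former converges in distribution by the finite dimensional central limit theorem. Hence so does the latter.

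Now let $|\cdot|\geq\|\cdot\|_{\KR}$ be an inner product norm. Fix $j$. For each color $i$ of the $j$th device, put $G_i=\sum_{c(h)=i}w_hg_h(\delta_{x_h}-\delta_o)$. By (\ref{valueeq2}) with $t=e_i$, we have $\E\|G_i\|_{\KR}\geq2^{-j}\cdot\frac7{10}\,\E|g|\geq2^{-j-1}$. Therefore,
\[\int|\delta_x-\delta_o|^2\,d\mu(x)\geq\sum_{i=1}^{m_j}\E|G_i|^2\geq8^j\cdot4^{-j-1}.\]
Since $j$ is arbitrary, the integral on the left is infinite. By the triangle inequality, it remains infinite when $o$ is replaced by any $y\in E$. This completes the proof.
\end{proof}

\end{document}
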